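\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}

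\begin{document}

\title[Galois Module Structure of Milnor $K$-Theory]{Galois Module
Structure of Milnor $K$-Theory: the Groups of Finite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Min\'a\v{c}, Schultz and Swallow decomposed the $p$th-power classes
of a cyclic $p$-extension into Galois modules taken from a short
list. For every $m\ge 2$ we determine all finite groups $G$ for which
a finite list suffices for the mod $p$ Milnor $K$-groups $k_mK$ of
all Galois extensions with group $G$. They are the groups whose Sylow
$p$-subgroups are cyclic or Klein four-groups. For every other group,
$k_mK$ need not even be a direct sum of finite-dimensional modules.
The main step is a realization theorem for the Brauer groups of
function fields of real surfaces.
\end{abstract}

\maketitle

In the 1960s Borevi\v{c} and Faddeev computed the Galois module
$K^\times/K^{\times p}$ for cyclic $p$-extensions $K/F$ of local
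fields. Min\'a\v{c}, Schultz and Swallow \cite{MSS} removed every
restriction on the base field: the module is a direct sum of
permutation modules and at most one further cyclic module, of
dimension $p^i+1$. They also proposed extending their theorem to the
higher Milnor $K$-groups modulo $p$.

For cyclic groups this was carried out for extensions of degree $p$
in \cite{LMS}, in characteristic $p$ in \cite{BLMS}, and for
embeddable extensions with $p$ odd in \cite{LMSS}. Higher power
classes were treated in \cite{MSS2}. A noncyclic $p$-group has
infinitely many indecomposable representations over $\Fp$, so for
such a group even the existence of a finite list of summands is in
question. Chemotti, Min\'a\v{c}, Schultz and Swallow \cite{CMSS}
proved that there is one for the square classes of biquadratic
extensions.

In this paper we find, in every degree $m\ge 2$, the exact range of
groups to which a decomposition theorem of this kind extends. We
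write $k_mK=K^M_m(K)/p$, and by a \emph{$G$-extension} we mean a
Galois extension $K/F$ of arbitrary fields with group $G$.

\begin{theorem}\label{th:main}
    Let $G$ be a finite group, $p$ a prime, and $m\ge 2$. The
    following are equivalent.
    \begin{enumerate}
        \item The Sylow $p$-subgroups of $G$ are cyclic, or $p=2$
        and they are Klein four-groups.
        \item There is a finite set of finite-dimensional
        $\Fp[G]$-modules such that, for every $G$-extension $K/F$,
        the module $k_mK$ is a direct sum of copies of them.
        \item For every $G$-extension $K/F$, the module $k_mK$ is a
        direct sum of finite-dimensional $\Fp[G]$-modules.
        \item The finite-dimensional indecomposable summands of the
        modules $k_mK$ have bounded dimension, as $K/F$ ranges over
        all $G$-extensions.
    \end{enumerate}
    When these conditions hold, one set serves in (2) for all
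    degrees.
\end{theorem}

The hardest groups to exclude are the dihedral, semidihedral and
generalized quaternion $2$-groups of order at least $8$. We exclude
them, together with all other noncyclic $2$-groups of order at least
$8$, by realizing arbitrary modules inside $k_2K=\Br(K)[2]$. Let
$p=2$, let $z\in G$ be an involution with centralizer $C$, and put
$\Delta=C/\langle z\rangle$. To an $\Ft[G]$-module $U$ we attach the
$\Ft[\Delta]$-module
\begin{equation*}
    h(U)=U^z/(1+z)U .
\end{equation*}

\begin{theorem}\label{th:real}
    Let $G$ be a finite group, $z\in G$ an involution, and $N\neq 0$
    a finite-dimensional $\Ft[\Delta]$-module with no nonzero
    projective summand. Then there is a $G$-extension $K/F$ of
    function fields of surfaces over $\R$ such that
    \begin{enumerate}
        \item $k_2K$ is a direct sum of finite-dimensional
        $\Ft[G]$-modules; and
        \item $N$ is a direct summand of $h(k_2K)$.
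    \end{enumerate}
\end{theorem}

For the quaternion group of order $8$, for example, every
nonprojective indecomposable representation of the Klein four-group
appears in this way.

\begin{corollary}\label{co:large}
    If a Sylow $2$-subgroup of $G$ is noncyclic of order at least
    $8$, then the modules $k_2K$, for $G$-extensions of function
    fields of surfaces over $\R$, have indecomposable summands of
    arbitrarily large finite dimension.
\end{corollary}

For cyclic groups, Theorem~\ref{th:real} shows that the restriction
on dimensions found in \cite{MSS} is special to degree one.

\begin{corollary}\label{co:cyclic}
    Let $G$ be cyclic of order $2^n$ and let $0<r<2^{n-1}$. Then for
    some $G$-extension the module $k_2K$ has an indecomposable
    summand of dimension $r$ or $2^n-r$.
\end{corollary}

Our examples for $p=2$ have formally real base fields. We do not
decide what happens when the fields are required to contain
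$\sqrt{-1}$.

The proof of Theorem~\ref{th:real} has two ingredients. The first is
that, for suitable real surfaces, $k_2K$ is determined up to
projective summands by information in degree one and by the signs of
the elements of the fixed field $K^z$. The second is that these signs
are governed by the topology of algebraic line bundles on the real
locus, which we can prescribe.

Several of the tools are borrowed. Syzygy modules enter the study of
power classes in \cite{CMSS} and \cite{HMNST}. Coflasque lattices
come from the theory of algebraic tori \cite{CTS}. Our surfaces are
obtained by the Godeaux--Serre construction \cite{Se}, and the use of
generic algebraic models to restrict the algebraic cohomology of a
real locus is familiar from work of Bochnak and Kucharz \cite{BoK}.

Section~\ref{se:lemmas} contains the general lemmas. We construct the
surfaces in section~\ref{se:surface} and prove Theorem~\ref{th:real}
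in section~\ref{se:signs}. Sections~\ref{se:klein} and \ref{se:odd}
treat the Klein four-group and the odd primes, and
section~\ref{se:proofs} completes the proofs of Theorem~\ref{th:main}
and the corollaries.

\tableofcontents

\section{Notation and Lemmas}\label{se:lemmas}

\subsection{$\Fp[G]$-modules}

Modules may have infinite dimension. Recall that projective and
injective $\Fp[G]$-modules coincide. We use the stable category, whose
morphism groups $\underline{\Hom}_G$ consist of homomorphisms modulo
those that factor through a projective module. We write $\Omega$ for
the syzygy functor. Short exact sequences give exact triangles, and
stably isomorphic modules become isomorphic after projective summands
are added.

\begin{lemma}[Direct Sum Lemma]\label{le:sum}
    Let $\Tc$ be a set of finite-dimensional indecomposable
    $\Fp[G]$-modules. The class of direct sums of members of $\Tc$
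    is closed under direct summands. If $\Tc$ is finite, it is also
    closed under filtered colimits.
\end{lemma}

\begin{proof}
    The first statement follows from the theorems of
    Crawley--J\'onsson--Warfield and Azumaya \cite[\S\S 12, 26]{AF}.
    For the second, let $T$ be the sum of the members of $\Tc$ and
    let $U$ be such a colimit. Then $\Hom_G(T,U)$ is flat over the
    finite ring $\End_G(T)$, hence projective, and $U\cong
    \Hom_G(T,U)\otimes_{\End_G(T)}T$. So $U$ is a summand of a direct
    sum of copies of $T$.
\end{proof}

Now let $p=2$ and fix an involution $z\in G$. The functor $h$ is the
Tate cohomology of $\langle z\rangle$ in any degree. It therefore
carries triangles to exact sequences, and $h(\Omega U)\cong h(U)$
naturally. Call a module \emph{basic} if it is a summand of a direct
sum of copies of $\Ft[G/\langle z\rangle]$. Since $\Omega\,
\Ft[G/\langle z\rangle]$ is stably isomorphic to $\Ft[G/\langle
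z\rangle]$, the syzygy of a basic module is stably isomorphic to a
basic module.

\begin{lemma}[Involution Lemma]\label{le:inv}
    If $Q$ is basic, then for every $U$ the map
    \begin{equation*}
        h\colon \underline{\Hom}_G(U,Q)\to \Hom_\Delta(h(U),h(Q))
    \end{equation*}
    is bijective. Every projective $\Ft[\Delta]$-module $I$ has the
    form $h(Q)$ with $Q$ basic, and $Q$ may be chosen
    finite-dimensional if $I$ is.
\end{lemma}

\begin{proof}
    We may assume that $Q=\Ft[G/\langle z\rangle]\otimes W$ for a
    vector space $W$. The cosets fixed by $z$ form $\Delta$, so
    $h(Q)=\Ft[\Delta]\otimes W$. By Frobenius reciprocity our map
    becomes $\underline{\Hom}_{\langle z\rangle}(U,W)\to
    \Hom_{\Ft}(h(U),W)$. This is bijective because, over $\langle
    z\rangle$, the module $U$ is the sum of a trivial module and a
    free module.

    In particular $\End_G(\Ft[G/\langle z\rangle])\to
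    \End_\Delta(\Ft[\Delta])$ is a surjection of finite rings, so
    idempotents lift. Every projective module is a direct sum of
    summands of $\Ft[\Delta]$, and the second statement follows.
\end{proof}

\subsection{Modules of Cocycles}\label{se:cocycles}

Let $p=2$, let $K/F$ be a $G$-extension of characteristic not $2$,
and write $H^n(L)$ for the Galois cohomology of a field $L$ with
coefficients in $\Ft$. Let $\Cc^\bullet$ be the complex of continuous
inhomogeneous cochains of the absolute Galois group of $F$ with values
in the ring of functions $G\to\Ft$. The Galois group acts on this ring
by left translation, and $G$ acts by right translation.

Then $\Cc^\bullet$ is a complex of free $\Ft[G]$-modules with a
$G$-equivariant cup product. By Shapiro's lemma $(\Cc^\bullet)^H$
computes $H^*(K^H)$ for each $H\le G$, and the inclusions and relative
traces induce restriction and corestriction. Denote the cocycles and
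coboundaries of $\Cc^\bullet$ by $Z^m$ and $B^m$. Since $k_mK\cong
H^m(K)$ \cite{V}, we have exact sequences
\begin{equation}\label{eq:cocycles}
    0\to Z^{m-1}\to\Cc^{m-1}\to B^m\to 0,\qquad
    0\to B^m\to Z^m\to k_mK\to 0.
\end{equation}
Thus $B^m\cong\Omega^{-1}Z^{m-1}$ in the stable category. Note that
$Z^0=\Ft$.

\subsection{Coflasque Lattices}

A $G$-module $A$ is \emph{coflasque} if $H^1(H,A)=0$ for all $H\le
G$. Equivalently, every extension of a permutation lattice by $A$
splits.

\begin{lemma}[Lattice Realization Lemma]\label{le:lattice}
    Suppose that a subgroup $H\le G$ maps onto $V=\Z/p\times\Z/p$,
    and let $A$ be a coflasque $\Z_p[V]$-lattice. Then
    $\Ind_H^G(A/pA)$ is a direct summand of $k_1K$ for some
    $G$-extension $K/F$ of characteristic zero.
\end{lemma}

\begin{proof}
    Every representation of $V$ over $\Q_p$ is defined over $\Q$,
    because the $p$th cyclotomic polynomial is irreducible over
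    $\Q_p$. Hence $A=\Z_p\otimes A_0$ for a $\Z[V]$-lattice $A_0$,
    which is coflasque. Inflation and induction preserve coflasque
    lattices, so $\Lambda=\Ind_H^GA_0\oplus\Z[G]$ is coflasque and
    faithful.

    Let $K$ be the fraction field of the Laurent polynomial ring
    $\Q[\Lambda]$. By unique factorization,
    $K^\times/(\Q^\times\times\Lambda)$ is a permutation module. The
    projection $\Q^\times\times\Lambda\to\Lambda$ therefore extends
    to a $G$-map $K^\times\to\Lambda$, and $\Lambda$ is a direct
    summand of $K^\times$.
\end{proof}

\section{Real Surfaces with Prescribed Line Bundles}\label{se:surface}

Fix $G$, $z$ and $N$ as in Theorem~\ref{th:real}, and choose an exact
sequence
\begin{equation}\label{eq:MPN}
    0\to M\to P\to N\to 0,\qquad P=\Ft[\Delta]^r.
\end{equation}
Since $N$ has no nonzero projective summand, $P$ is an injective hull
of $M$.

We use the following Noether--Lefschetz theorem of Ravindra and
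Srinivas \cite[Theorem~1]{RS}. \emph{Let $Y$ be a smooth complex
projective threefold, and let $f\colon Y\to\Pb^n$ be a morphism such
that $f^*\Oc(1)$ is ample and $(f_*\omega_Y)(1)$ is globally
generated. Then $\Pic Y\to\Pic f^{-1}(H)$ is an isomorphism for a
very general hyperplane $H$.} Here ``very general'' means outside a
countable union of proper closed subvarieties.

\begin{proposition}\label{pr:surface}
    There is a smooth, projective, geometrically connected surface
    $S$ over $\R$, with a free action of $G$, that has the following
    properties. Put $S_1=S/\langle z\rangle$.
    \begin{enumerate}
        \item If $y\in S(\C)$ and $g\in G$ satisfy $\bar y=gy$, then
        $g$ is conjugate to $z$. In particular $S(\R)$ is empty.
        \item The set $S_1(\R)$ is nonempty, and $\Delta$ permutes
        its connected components freely.
        \item There is a surjective $\Delta$-map $\rho\colon\Pic
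        S_1\to P$ that vanishes on norms from $\Pic S$.
        \item A line bundle $\Lc$ on $S_1$ is topologically trivial
        on $S_1(\R)$ if and only if $\rho(\Lc)\in M$.
    \end{enumerate}
\end{proposition}

\begin{proof}
    We begin with an ambient variety. Let $I$ be the disjoint union
    of $r$ copies of the $G$-set $G/\langle z\rangle$. Its fixed
    subset $I^z$ is a basis of $P$. Put
    \begin{equation*}
        Y=(\Pb^1)^I\times\Pb(\R[G]^3),\qquad d=\dim Y,\qquad W=Y/G.
    \end{equation*}
    Each eigenspace in $\C[G]^3$ of an element $g\neq 1$ has
    codimension at least $3|G|/2$. So $G$ acts freely on $Y$ outside
    a closed set of codimension at least $3$. Embed $W$ in some
    $\Pb^n_\R$ so that $W(\R)\subset\R^n$; this is possible after a
    quadratic Veronese embedding.

    Let $Y'$ be the real form of $Y$ with conjugation $y\mapsto z\bar
    y$. The quotient map $Y'\to W$ is defined over $\R$. We have
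    $Y'=(\Pb^1)^{I^z}\times Y''$, where $Y''$ is a product of Weil
    restrictions of $\Pb^1_\C$ and of a real projective space. In
    particular $Y''(\R)$ is Zariski dense in $Y''$.

    Next we choose loops. Let $\lambda_1,\dots,\lambda_c$ be a basis
    of the linear forms on $P$ that vanish on $M$. Each $\lambda_j$
    is the sum of the coordinates in a nonempty subset $I_j\subset
    I^z$. Embed $\Pb^1_\R$ in $Y'$ diagonally on the factors in $I_j$
    and as a constant on all other factors, and let $\gamma_j\subset
    Y'(\R)$ be its circle of real points. We choose the constant
    coordinates in the projective space to lie in distinct free
    $G$-orbits for $j=1,\dots,c$. The normal bundle of $\gamma_j$ is
    orientable, hence trivial. So $\gamma_j$ has a tubular
    neighborhood $\Nc_j\cong\gamma_j\times\R^{d-1}$ in $Y'(\R)$. If
    these neighborhoods are small, all their $G$-translates are
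    disjoint, and the $\Nc_j$ map diffeomorphically onto disjoint
    open subsets of $W(\R)$.

    Let $u_1,\dots,u_{d-1}$ be the coordinates on $\R^{d-1}$. Choose
    functions $\psi_1,\dots,\psi_{d-2}$ on $W(\R)$, smooth on the
    $\Nc_j$ and constant outside a compact subset of their union, as
    follows. The function $\psi_1$ vanishes exactly on the sets
    $|u|=1$, and near these sets $\psi_1=|u|^2-1$ and
    $\psi_i=u_{i+1}$ for $i\ge 2$. The common zero set is cut out
    transversally and consists of one torus $\gamma_j\times
    \{u_1^2+u_2^2=1\}$ in each $\Nc_j$. The $\psi_i$ extend smoothly
    to $\R^n$, so we may approximate them in the $C^1$ topology by
    polynomials. For close approximations, the common zero set in
    $W(\R)$ again consists of one torus $T_j$ in each $\Nc_j$,
    isotopic to the original one.

    Regard these polynomials as forms of large degree on $\Pb^n$, and
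    let $S\subset Y$ be the preimage of their common zero locus. By
    Baire's theorem the very general forms are dense among the real
    forms of a given degree, so we may take each form in turn to be
    very general. By Bertini's theorem the successive intersections
    in $Y$ are smooth and geometrically connected, and the surface
    $S$ avoids the locus where $G$ is not free. By the Lefschetz
    hyperplane theorem the threefold cut out by the first $d-3$ forms
    has the same complex Picard group as $Y$. Choose the degree of
    the last form after this threefold is fixed, and so large that
    the theorem of Ravindra and Srinivas applies to the corresponding
    Veronese map. Then
    \begin{equation}\label{eq:pic}
        \Pic S_\C=\Pic Y_\C=\Z^I\oplus\Z .
    \end{equation}

    If $\bar y=gy$, then $y$ lies over a real point of $S/G$. So
    $y=g't$ with $g'\in G$ and $t\in T_j$ for some $j$, and freeness
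    gives $g=g'zg'^{-1}$. This proves (1). It also shows that the
    solutions of $\bar y=zy$ form the disjoint union of the tori
    $g'T_j$ with $g'\in C$. Their quotient by $z$ is $S_1(\R)$, which
    proves (2).

    Define $\rho(\Lc)$ by pulling $\Lc$ back to $S_\C$ and reducing
    modulo $2$ its coordinates indexed by $I^z$ in \eqref{eq:pic}.
    For $i\in I^z$ the $i$th projection $S\to\Pb^1$ factors through
    $S_1$, so $\rho$ is surjective. The norm of a line bundle $\Lc'$
    on $S$ pulls back to $\Lc'\otimes z^*\Lc'$, whose coordinates
    indexed by $I^z$ are even. This proves (3).

    Finally let $S'\subset Y'$ be the twisted form of $S$. Because
    $S'$ has real points, \eqref{eq:pic} gives $\Pic S'=\Pic Y'$.
    Hence the pullback of $\Lc$ to $S'$ extends to $Y'$. The
    extension is topologically trivial on $\gamma_j$ exactly when its
    degree on the corresponding $\Pb^1$ is even, that is, when
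    $\lambda_j(\rho(\Lc))=0$. Since $\pi_1(T_j)\to\pi_1(\Nc_j)$ is
    surjective, this is also the condition for triviality on $T_j$.
    Now $M$ is the common kernel of the $\lambda_j$ and is stable
    under $\Delta$, and the components of $S_1(\R)$ are the
    homeomorphic images of the translates of the $T_j$. This proves
    (4).
\end{proof}

\section{Signs and Proof of Theorem 2}\label{se:signs}

Keep the surface of Proposition~\ref{pr:surface}, and set $K=\R(S)$,
$K_1=K^z=\R(S_1)$ and $F=K^G$.

\subsection{The Module of Signs}

For a field $L$ let $\Phi(L)$ be the space of continuous
$\Ft$-valued functions on the space of orderings of $L$. Restriction
to real closures gives maps $H^n(L)\to\Phi(L)$ that carry cup products
to products. In degree one this is the map $\sgn$, where $\sgn f$
takes the value $1$ at the orderings with $f<0$. If $L$ is the
function field of a surface over $\R$, then
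\begin{equation}\label{eq:stable}
    H^n(L)\xrightarrow{\ \sim\ }\Phi(L)\qquad\text{for } n\ge 3;
\end{equation}
see \cite{CTP} and \cite[\S 7]{Sch}. Put
$\Sigma=\sgn(K_1^\times)\subset\Phi(K_1)$.

Call a prime divisor of $S_1$ \emph{real} if it has infinitely many
real points, and let $\Dc$ be the $\Ft$-space with basis the real
prime divisors. The cover $S\to S_1$ is \'etale and $S(\R)$ is empty,
so every real prime divisor is inert in $K$. The facts from real
algebraic geometry used in the next proof can be found in \cite{BCR}.

\begin{lemma}[Sign Lemma]\label{le:sign}
    Every nonreal prime divisor $D$ of $S_1$ satisfies $\rho(D)\in
    M$. The formula $\partial(\sgn f)=\sum_{D\ \mathrm{real}}v_D(f)D$
    defines an exact sequence of $\Ft[\Delta]$-modules
    \begin{equation*}
        0\to H^0(S_1(\R),\Ft)\to\Sigma\xrightarrow{\ \partial\ }
        \{D\in\Dc \mid \rho(D)\in M\}\to 0,
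    \end{equation*}
    and $\rho\partial\colon\Sigma\to M$ is a split surjection.
\end{lemma}

\begin{proof}
    The first Stiefel--Whitney class of $\Oc(D)$ on $S_1(\R)$ is dual
    to the $1$-cycle of real points of $D$. It vanishes for nonreal
    $D$, and then $\rho(D)\in M$ by Proposition~\ref{pr:surface}(4).
    Since $\rho$ kills principal divisors, the real part of a
    principal divisor is also sent into $M$.

    By the Artin--Lang theorem, $\sgn f$ carries the same information
    as the signs of $f$ on a dense open subset of $S_1(\R)$. The
    function $f$ changes sign across a real prime divisor $D$ exactly
    when $v_D(f)$ is odd. Hence $\partial$ is well defined, and its
    kernel consists of locally constant signs. All of these occur, by
    the Stone--Weierstrass theorem applied on an affine open set
    containing the compact set $S_1(\R)$.

    Now let $D$ be a sum of real prime divisors with $\rho(D)\in M$.
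    Then $\Oc(D)$ has a nowhere vanishing continuous section on
    $S_1(\R)$. Approximating it on the same affine open set, we find
    a rational section with no real zeros or poles. So $D$ is the
    real part of a principal divisor, and the sequence is exact.

    Each divisor class is a difference of very ample classes, and
    each very ample class contains a smooth irreducible curve through
    a given real point. Therefore $\rho\colon\Dc\to P$ is surjective.
    As $P$ is free, this map has a $\Delta$-equivariant section. The
    restriction of the section to $M$ lifts to $\Sigma$, because
    $H^0(S_1(\R),\Ft)$ is free by Proposition~\ref{pr:surface}(2),
    and hence injective.
\end{proof}

\subsection{An Exact Triangle}

\begin{lemma}[Triangle Lemma]\label{le:triangle}
    There is an exact triangle
    \begin{equation*}
        Z^1\xrightarrow{\ \theta\ }Q\longrightarrow\Omega\,k_2K
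        \longrightarrow\Omega^{-1}Z^1
    \end{equation*}
    in which $Q$ is basic and $h(Q)=\Phi(K_1)$. If a cocycle in
    $(Z^1)^z$ represents $f\in K_1^\times$, then $h(\theta)$ sends
    its class to $\sgn f$.
\end{lemma}

\begin{proof}
    By Proposition~\ref{pr:surface}(1) and the Artin--Lang theorem,
    $K$ has no orderings, and every involution in the absolute Galois
    group of $F$ restricts to a conjugate of $z$. By
    \eqref{eq:stable} we have $H^n(K)=0$ for $n\ge 3$. So
    $\Cc^2\to\Cc^3\to\cdots$ is an injective resolution of $Z^2$, and
    \begin{equation}\label{eq:Z2}
        H^j(H,Z^2)=H^{j+2}(K^H)=\Phi(K^H),\qquad j\ge 1,\ H\le G.
    \end{equation}
    In particular $h(Z^2)=\Phi(K_1)$. The group $\Delta$ acts freely
    on the profinite space of orderings of $K_1$, so this is a free
    $\Ft[\Delta]$-module. Lifting a basis to $(Z^2)^z$, we obtain a
    direct sum $\tilde Q$ of copies of $\Ft[G/\langle z\rangle]$ and
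    a map $\tilde Q\to Z^2$ that induces an isomorphism on $h$.

    We claim that this map is a stable isomorphism. Let $H$ be a
    Sylow $2$-subgroup of $G$, and let $z'$ run through the
    $G$-conjugates of $z$ that lie in $H$. For $j\ge 1$, restriction
    gives an isomorphism
    \begin{equation*}
        H^j(H,U)\xrightarrow{\ \sim\ }
        \Big(\bigoplus_{z'}H^j(\langle z'\rangle,U)\Big)^H
    \end{equation*}
    for both $U=\tilde Q$ and $U=Z^2$. For $\tilde Q$ this follows
    from Shapiro's lemma, since over $H$ it is a sum of free modules
    and modules $\Ft[H/\langle z'\rangle]$. For $Z^2$ it follows from
    \eqref{eq:Z2}: the space of orderings of $K^H$ is the quotient by
    $H$ of the disjoint union of the spaces of orderings of the
    fields $K^{z'}$. Hence the cone of $\tilde Q\to Z^2$ has no
    cohomology over $H$ in positive degrees. It is then free over
    $H$, and so projective over $G$. This proves the claim.

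    Applying $\Omega$ to the triangle $B^2\to Z^2\to k_2K$ of
    \eqref{eq:cocycles} gives the required triangle, and it remains
    to compute $h(\theta)$. Write $K=K_1(\sqrt a)$. The connecting
    map of
    \begin{equation*}
        0\to(\Cc^\bullet)^z\to\Cc^\bullet\xrightarrow{1+z}
        (\Cc^\bullet)^z\to 0
    \end{equation*}
    is the cup product with $(a)$. On cocycles it is given by
    $(1+z)c\mapsto dc$. The same formula defines the isomorphisms
    $h(Z^1)\cong h(B^2)$ and $h(Z^2)\cong H^3(K_1)$. Thus $h(\theta)$
    sends a cocycle representing $f$ to $(a)\cup(a)\cup(f)$. Since
    $a$ is negative at every ordering of $K_1$, the image of this
    class in $\Phi(K_1)$ is $\sgn f$.
\end{proof}

\subsection{The Decomposition and the Retraction}

The next two propositions prove Theorem~\ref{th:real}.

\begin{proposition}\label{pr:decomp}
    The module $k_2K$ is a direct sum of finite-dimensional
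    $\Ft[G]$-modules.
\end{proposition}

\begin{proof}
    The groups $\Pic(S/H)/2$ for $H\le G$, and the kernel of
    $k_1K\to\Div(S)/2$, are finite, by the finiteness of \'etale
    cohomology with coefficients $\mu_2$. Call a prime divisor of $S$
    real if it lies over a real prime divisor of $S_1$.

    Choose a representative $D$ of each $G$-orbit of prime divisors
    of $S$. If $H$ is its stabilizer, then $D$ is the pullback of a
    divisor on $S/H$, since the action is free. Sort the
    representatives into finitely many classes according to $H$, the
    image of $D$ in $\Pic(S/H)/2$, and the set of $g\in G$ for which
    $gD$ is real. Fix a member $D_1$ of a class. For each $D$ in that
    class choose $f'_D\in(K^H)^\times$ with $\dv f'_D\equiv D+D_1
    \pmod 2$. If $z\in gHg^{-1}$ and $gD$ is not real, then
    $\sgn(gf'_D)$ lies in the finite group $\ker\partial$. Subdivide
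    the class according to all of these signs.

    There are still only finitely many classes. Fix one member $D_0$
    of each, and call the remaining representatives, and their
    translates, \emph{ordinary}. For an ordinary representative $D$
    in the class of $D_0$, put $f_D=f'_D/f'_{D_0}$. Then
    \begin{enumerate}
        \item[(i)] $\dv f_D\equiv D+D_0\pmod 2$; and
        \item[(ii)] $\sgn(gf_D)=0$ whenever $z\in gHg^{-1}$ and $gD$
        is not real.
    \end{enumerate}
    Let $U_D\subset Z^1$ be generated by a cocycle in $(Z^1)^H$
    representing $f_D$. Let $U_0$ be the kernel of the map $Z^1\to
    k_1K\to\Div(S)/2$ followed by projection onto the span of the
    ordinary divisors. Then $U_0$ is finite-dimensional, and (i)
    gives
    \begin{equation*}
        Z^1=U_0\oplus\bigoplus_DU_D,\qquad U_D\cong\Ft[G/H].
    \end{equation*}

    Let $\Sigma_0$ and $\Sigma_D$ be the images of $h(U_0)$ and
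    $h(U_D)$ under $h(\theta)$. By (ii), $\Sigma_D$ is spanned by the
    elements $\sgn(gf_D)$ with $gD$ real. The map $\partial$,
    followed by projection onto the ordinary divisors, kills
    $\Sigma_0$ and sends $\sgn(gf_D)$ to $gD$. Hence $\Sigma_0$ and
    the $\Sigma_D$ are independent in $\Phi(K_1)$.

    Their injective hulls in $\Phi(K_1)$ are then independent and
    finite-dimensional, and the sum of these hulls is a direct
    summand. By the Involution Lemma~\eqref{le:inv}, there is a
    corresponding stable decomposition $Q\cong
    Q_0\oplus\bigoplus_DQ_D\oplus Q'$ into basic modules, with $Q_0$
    and each $Q_D$ finite-dimensional. By the same lemma $\theta$ is
    the direct sum of maps $U_0\to Q_0$, $U_D\to Q_D$ and $0\to Q'$.
    Its cone $\Omega\,k_2K$ is thus stably a direct sum of
    finite-dimensional modules, and so is $k_2K$. The Direct Sum
    Lemma~\eqref{le:sum} completes the proof.
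\end{proof}

\begin{proposition}\label{pr:retract}
    The module $N$ is a direct summand of $h(k_2K)$.
\end{proposition}

\begin{proof}
    For a prime divisor $D$ of $S_1$ that is inert in $K$, the
    valuation $v_D$ extends uniquely to $K$, with values in $\Z$. By
    the Sign Lemma~\eqref{le:sign} we may define a $C$-map
    \begin{equation*}
        \varphi\colon Z^1\to k_1K\to M,\qquad
        f\mapsto\sum_{D\text{ inert and nonreal}}v_D(f)\rho(D).
    \end{equation*}
    The map $\rho$ kills principal divisors. By
    Proposition~\ref{pr:surface}(3) it also kills the prime divisors
    that split in $K$. So for $f\in K_1^\times$ the sum above equals
    $\rho\partial(\sgn f)$.

    Since $P$ is injective over $\Ft[\Delta]$, the map
    $\rho\partial\colon\Sigma\to M\subset P$ extends to a
    $\Delta$-map $\pi\colon\Phi(K_1)\to P$. We now work in the stable
    category of $\Ft[C]$-modules, in which $P$ is basic. By the
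    Involution Lemma~\eqref{le:inv}, $\pi=h(\tilde\pi)$ for a map
    $\tilde\pi\colon Q\to P$. The maps $\tilde\pi\theta$ and
    $\varphi$ from $Z^1$ to $P$ agree on $h(Z^1)$, so by the same
    lemma they are stably equal. Comparing the Triangle
    Lemma~\eqref{le:triangle} with \eqref{eq:MPN}, we obtain a map of
    triangles
    \begin{equation*}
        \begin{array}{ccccc}
            Z^1 & \xrightarrow{\ \theta\ } & Q & \xrightarrow{\ \mu\ }
            & \Omega\,k_2K \\[2pt]
            \downarrow{\scriptstyle\varphi} & &
            \downarrow{\scriptstyle\tilde\pi} & &
            \downarrow{\scriptstyle\nu} \\[2pt]
            M & \longrightarrow & P & \longrightarrow & N .
        \end{array}
    \end{equation*}
    As $z$ acts trivially on the lower row, $h$ leaves that row
    unchanged.

    By the Sign Lemma~\eqref{le:sign}, $\rho\partial$ has a section
    $M\to\Sigma$. Since $\Phi(K_1)$ is injective, the section extends
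    to a $\Delta$-map $\iota\colon P\to\Phi(K_1)$. Then $\pi\iota$ is
    the identity on $M$. Because $P$ is an injective hull of $M$, the
    map $\pi\iota$ is an automorphism of $P$, and it induces an
    automorphism of $N$. On the other hand $h(\mu)$ kills $\Sigma$,
    the image of $h(\theta)$, so $h(\mu)\iota$ factors through
    $P/M=N$. The composite
    \begin{equation*}
        N\longrightarrow h(\Omega\,k_2K)\xrightarrow{h(\nu)}N
    \end{equation*}
    is the automorphism just found. Hence $N$ is a summand of
    $h(\Omega\,k_2K)\cong h(k_2K)$.
\end{proof}

\section{The Klein Four-Group}\label{se:klein}

In this section $p=2$, the group $V$ is the Klein four-group, and
$K/F$ is any $V$-extension. Let $\Tc_0$ consist of the modules
$\Ft[V/H]$ for $H\le V$ and $\Omega^j\Ft$ for $|j|\le 2$. By
\cite[Theorem~1]{CMSS}, \emph{in characteristic not $2$ the module
$k_1K$ is a direct sum of members of $\Tc_0$.} We transfer this
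information to higher degrees.

\begin{lemma}[Coflasque Reduction Lemma]\label{le:reduction}
    Let $m\ge 0$. In characteristic not $2$, the module $Z^m$ is a
    direct sum of members of $\Tc_0$. In characteristic $2$, so is
    $k_mK$.
\end{lemma}

\begin{proof}
    We first write the module as $A/2A$, where $A$ is a torsion-free
    $\Z_2[V]$-module such that $A^H\to(A/2A)^H$ is surjective for all
    $H\le V$. In characteristic not $2$, form the complex of
    section~\ref{se:cocycles} with $\Z_2(m)$ in place of $\Ft$, and
    let $A$ be its module of $m$-cocycles. Coboundaries lift, and
    every class in $H^m(K^H)$ lifts to $\Z_2(m)$ because it is a sum
    of symbols \cite{V}. So $A^H\to(Z^m)^H$ is surjective and
    $A/2A=Z^m$. In characteristic $2$ take $A=K^M_m(K)\otimes\Z_2$.
    This is torsion-free by Izhboldin's theorem \cite{I}, and
    $(k_mK)^H=k_m(K^H)$ by the identification of $k_m$ with
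    logarithmic differential forms \cite[Theorem~2.1]{BK}.

    The surjectivity says that $H^1(H,A)$ has no $2$-torsion, so $A$
    is coflasque. Any finitely generated submodule $L\subset A$
    embeds in a coflasque lattice $L'$ with $L'/L$ a permutation
    lattice: adjoin one copy of $\Z_2[V/H]$ to kill each element of
    each $H^1(H,L)$. The inclusion $L\subset A$ extends to $L'$. By
    Lenzing's criterion \cite{L}, $A$ is therefore a filtered colimit
    of coflasque lattices.

    The reduction of each such lattice is a summand of some $k_1K'$,
    by the Lattice Realization Lemma~\eqref{le:lattice}. The theorem
    quoted above and the Direct Sum Lemma~\eqref{le:sum} now give the
    result.
\end{proof}

Write $H^*(V,\Ft)=\Ft[x,y]$ and put $q=xy(x+y)$.

\begin{lemma}[Annihilation Lemma]\label{le:annih}
    Suppose that the characteristic is not $2$ and that $m\ge 1$. Let
    $\varepsilon_m\colon B^m\to Z^m$ be the inclusion. Then the
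    stable map $q\varepsilon_m\colon B^m\to\Omega^{-3}Z^m$ is zero.
\end{lemma}

\begin{proof}
    Let $K=F(\sqrt a,\sqrt b)$, where $x$ and $y$ inflate to $(a)$
    and $(b)$. Since $B^1\cong\Omega^{-1}\Ft$, we may view
    $\varepsilon_1$ as an element of $\hat H^{-1}(V,Z^1)$. By
    \eqref{eq:cocycles},
    \begin{equation*}
        H^1(H,Z^1)=\ker\big(H^2(K^H)\to H^2(K)\big),\qquad H\le V,
    \end{equation*}
    compatibly with corestriction. The map $H^2(V,\Ft)=H^1(V,B^1)\to
    H^1(V,Z^1)$ is inflation, so $xy\,\varepsilon_1=(a)\cup(b)$.

    Take $H=\ker(x+y)$. The class $(a)\cup(\sqrt{ab})$ lies in
    $H^1(H,Z^1)$, and its corestriction is
    $(a)\cup(-ab)=(a)\cup(b)$. By the projection formula, $x+y$ kills
    every corestriction from $H$. Hence $q\varepsilon_1=0$.

    For general $m$, the cup product $\Cc^0\otimes Z^{m-1}\to
    \Cc^{m-1}$ is a map of free modules that is the identity on
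    $Z^{m-1}$. It therefore induces a stable isomorphism $B^1\otimes
    Z^{m-1}\to B^m$. Under this isomorphism $\varepsilon_m$ becomes
    $\varepsilon_1\otimes 1$ followed by the cup product $Z^1\otimes
    Z^{m-1}\to Z^m$. So $q\varepsilon_m=0$.
\end{proof}

Only the existence of a bound matters for Theorem~\ref{th:main}, and
we have not tried to optimize the one below.

\begin{proposition}\label{pr:klein}
    For every $m\ge 1$, the module $k_mK$ is a direct sum of
    $\Ft[V]$-modules of dimension at most $11$.
\end{proposition}

\begin{proof}
    By Lemma~\ref{le:reduction} we may assume that the characteristic
    is not $2$. For a finite-dimensional module $U$, let $\Sc(U)$ be
    the coherent sheaf on $\Pb^1_{\Ft}$ associated with the graded
    $\Ft[x,y]$-module $H^*(V,U)$. The nonprojective
    finite-dimensional indecomposable modules are of two kinds
    \cite[I, \S 4.3 and II, \S 5.9]{B}. The module $\Omega^{-j}\Ft$
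    has dimension $2|j|+1$ and sheaf $\Oc(j)$. If $\zeta$ is a form
    of degree $e$ that is a power of an irreducible form, the kernel
    $L_\zeta$ of the map $\Omega^e\Ft\to\Ft$ representing $\zeta$ has
    dimension $2e$ and sheaf $\Oc/(\zeta)$.

    By Lemma~\ref{le:reduction} and \eqref{eq:cocycles}, $Z^m$ is a
    direct sum of members of $\Tc_0$, and $B^m$ is a direct sum of
    free modules and modules $\Omega^{-1}T$ with $T\in\Tc_0$. Thus
    $k_mK$ is the filtered colimit of the modules $E=Z/B$, where
    $B\subset Z$ are finite subsums of these two decompositions. By
    the Direct Sum Lemma~\eqref{le:sum} it suffices to bound the
    indecomposable summands of such an $E$.

    The line bundle summands of $\Sc(Z)$ have degrees in $[-2,2]$,
    and those of $\Sc(B)$ have degrees in $[-1,3]$. The torsion of
    both sheaves is killed by $q$. By the Annihilation
    Lemma~\eqref{le:annih}, so is the map $\Sc(B)\to\Sc(Z)$. The long
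    exact cohomology sequence gives
    \begin{equation*}
        0\to\Fc'\to\Sc(E)\to\Fc''\to 0,
    \end{equation*}
    where $\Fc'$ is the quotient of $\Sc(Z)$ by a torsion subsheaf,
    and $\Fc''$ is a subsheaf of $\Sc(B)(1)$ containing the image of
    $q\colon\Sc(B)(-2)\to\Sc(B)(1)$.

    It follows that $q^2$ kills the torsion of $\Sc(E)$. So a summand
    $L_\zeta$ of $E$ has $\zeta\mid q^2$, and its dimension is at
    most $4$. Now let $\Oc(j)$ be a summand of $\Sc(E)$. We have
    $H^1(\Fc'(2))=0$. We also have $H^1(\Fc''(2))=0$, because
    $H^1(\Sc(B))=0$ and $\Sc(B)\to\Fc''(2)$ has torsion cokernel.
    Hence $j\ge -3$. If $j\ge 5$, the image of $\Oc(j)$ in $\Fc''$ is
    torsion and so is killed by $q$. Then $\Oc(j-3)$ embeds in
    $\Fc'$, which forces $j\le 5$. Therefore $|j|\le 5$.
\end{proof}

\section{Odd Primes}\label{se:odd}

For odd $p$, lattices suffice to produce large summands.

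\begin{proposition}\label{pr:odd}
    Let $p$ be odd, and suppose that the Sylow $p$-subgroups of $G$
    are not cyclic. Then the modules $k_1K$ of $G$-extensions have
    indecomposable summands of arbitrarily large finite dimension.
\end{proposition}

\begin{proof}
    A Sylow $p$-subgroup maps onto $V=\Z/p\times\Z/p$. A module is a
    summand of the restriction of its induction, and there are only
    finitely many $\Fp[V]$-modules of each dimension. So by the
    Lattice Realization Lemma~\eqref{le:lattice} it is enough to find
    infinitely many indecomposable modules among the summands of
    reductions of coflasque $\Z_p[V]$-lattices.

    Let $\lambda\in\overline{\mathbb{F}}_p\setminus\Fp$, let
    $\kappa=\Fp(\lambda)$, and let $R$ be the ring of Witt vectors of
    $\kappa$. Let $u_1,u_2$ be a basis of $H^2(V,\Z)$, and put
    $\zeta=u_1-\lambda u_2\in H^2(V,R)$. This class defines an
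    extension
    \begin{equation*}
        0\to R\to L\to I\to 0,
    \end{equation*}
    where $I$ is the augmentation ideal of $R[V]$. For $H\le V$, the
    group $H^1(H,L)$ is the kernel of the map $R/|H|R\to H^2(H,R)$
    given by $\zeta$. It vanishes when $|H|=p$, because
    $\lambda\notin\Fp$, and it equals $pR/p^2R$ when $H=V$. Let
    \begin{equation*}
        0\to L\to A\to R\to 0
    \end{equation*}
    be the extension defined by an $R$-generator of $H^1(V,L)$. Then
    $A$ is coflasque.

    Let $v\in(L/pL)^V\subset(A/pA)^V$ be the image of $1\in R$. The
    ring $H^*(V,\kappa)$ is the tensor product of $\kappa[u_1,u_2]$
    with the exterior algebra on $H^1(V,\kappa)$, so $\zeta$ is not a
    zero divisor. Hence $H^j(V,L/pL)=H^j(V,\kappa)v$ for $j\ge 1$,
    and for $j\ge 2$ the only relations are the multiples of $\zeta$.
    In particular the class of the second extension modulo $p$ is
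    $\eta v$ for some $\eta\in H^1(V,\kappa)$. So in degrees at least
    $2$ the annihilator of $v\in H^0(V,A/pA)$ agrees with the ideal
    $(\zeta,\eta)$. Its intersection with $\Fp[u_1,u_2]$ is the prime
    ideal $\mathfrak{p}_\lambda$ generated by the homogenized minimal
    polynomial of $\lambda$.

    Decompose $A/pA$ into indecomposable $\Fp[V]$-modules. As
    $\mathfrak{p}_\lambda$ is prime, it is the annihilator in
    $\Fp[u_1,u_2]$ of one of the components of $v$. Finitely many
    finite modules give only finitely many such annihilators, whereas
    there are infinitely many ideals $\mathfrak{p}_\lambda$.
\end{proof}

\section{Proofs of the Corollaries and Theorem 1}\label{se:proofs}

\begin{proof}[Proof of Corollaries~{\rm\ref{co:large}} and
{\rm\ref{co:cyclic}}]
    Apply Theorem~\ref{th:real} to a nonprojective indecomposable
    module $N$. By the Direct Sum Lemma~\eqref{le:sum}, $N$ is a
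    summand of $h(E)$ for some finite-dimensional indecomposable
    summand $E$ of $k_2K$. In particular $\dim E\ge\dim N$.

    A noncyclic $2$-group of order at least $8$ has a central
    involution $z$ with noncyclic quotient: take $z$ in the Frattini
    subgroup if that subgroup is nontrivial, and arbitrary otherwise.
    With this choice the Sylow $2$-subgroups of $\Delta$ are not
    cyclic. So $\Ft[\Delta]$ has indecomposable modules of
    arbitrarily large finite dimension \cite{H}, and
    Corollary~\ref{co:large} follows.

    If $G$ is cyclic of order $2^n$ and $E$ is indecomposable of
    dimension $l$, then $h(E)$ is cyclic of dimension
    $\min\{l,2^n-l\}$. Taking $N$ indecomposable of dimension $r$
    gives Corollary~\ref{co:cyclic}.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{th:main}}]
    Assume (1), and let $H$ be a Sylow $p$-subgroup. The restriction
    of $k_mK$ to $H$ is a direct sum of modules from a finite set
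    independent of $K/F$ and $m$. For cyclic $H$ this is true of
    every module, and otherwise it is Proposition~\ref{pr:klein}. The
    module $k_mK$ is a summand of the module induced from this
    restriction. So the Direct Sum Lemma~\eqref{le:sum} gives (2),
    with a set independent of $m$. Clearly (2) implies (3), and by
    the same lemma it implies (4).

    Now suppose that (1) fails. Put $s=1$ if $p$ is odd and $s=2$ if
    $p=2$. For any $G$-extension, $k_jK$ is a summand of
    $k_{j+1}K(t)$, by multiplication with $\{t\}$ and the residue at
    $t=0$. It is therefore enough to show that (3) and (4) fail in
    degree $s$. By Proposition~\ref{pr:odd} and
    Corollary~\ref{co:large}, there are $G$-extensions $K_n/F_n$ and
    finite-dimensional indecomposable summands $E_n$ of $k_sK_n$ with
    $\dim E_n\to\infty$. So (4) fails.

    Let $K/F$ be a nonprincipal ultraproduct of these extensions. It
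    is a $G$-extension, and we claim that $k_sK$ is the ultraproduct
    of the $k_sK_n$. This is clear for $s=1$. For $s=2$ the natural
    map is injective, because $k_2K=\Br(K)[2]$ and the splitting of a
    tensor product of a given number of quaternion algebras is a
    first-order condition. For surjectivity, recall that
    $K_n(\sqrt{-1})$ is a $C_2$ field. Its Albert forms are
    isotropic, so each of its Brauer classes of order $2$ is the
    class of a quaternion algebra. Each element of $k_2K_n$ thus has
    index at most $4$, and is a sum of two symbols by Albert's
    theorem \cite[\S 16]{KMRT}. This uniform bound proves the claim.

    Hence the ultraproduct $E_\infty\neq 0$ of the $E_n$ is a summand
    of $k_sK$. If (3) held in degree $s$, then by the Direct Sum
    Lemma~\eqref{le:sum} the module $E_\infty$ would have a
    finite-dimensional indecomposable summand $E$. Let $E\to E'$ be a
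    left almost split map of finite-dimensional modules \cite{ARS}:
    it is not a split injection, and every map from $E$ to a
    finite-dimensional module that is not a split injection factors
    through it. The inclusion $E\to E_\infty$ is the ultraproduct of
    maps $E\to E_n$. For large $n$ these are not split injections, so
    they factor through $E'$. Then $E\to E_\infty$ factors through
    $E'$, and $E\to E'$ is a split injection, a contradiction. So (3)
    fails as well.
\end{proof}

\begin{thebibliography}{HMNST}

\bibitem[AF]{AF} F.~Anderson and K.~Fuller, \emph{Rings and
categories of modules}, 2nd ed., Springer, 1992.

\bibitem[ARS]{ARS} M.~Auslander, I.~Reiten and S.~Smal\o,
\emph{Representation theory of Artin algebras}, Cambridge University
Press, 1995.

\bibitem[B]{B} D.~Benson, \emph{Representations and cohomology I,
II}, Cambridge University Press, 1991.

\bibitem[BLMS]{BLMS} G.~Bhandari, N.~Lemire, J.~Min\'a\v{c} and
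J.~Swallow, Galois module structure of Milnor $K$-theory in
characteristic $p$, \emph{New York J. Math.} \textbf{14} (2008).

\bibitem[BK]{BK} S.~Bloch and K.~Kato, $p$-adic \'etale cohomology,
\emph{Publ. Math. IH\'ES} \textbf{63} (1986).

\bibitem[BCR]{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real
algebraic geometry}, Springer, 1998.

\bibitem[BoK]{BoK} J.~Bochnak and W.~Kucharz, Algebraic models of
smooth manifolds, \emph{Invent. Math.} \textbf{97} (1989).

\bibitem[CMSS]{CMSS} F.~Chemotti, J.~Min\'a\v{c}, A.~Schultz and
J.~Swallow, Galois module structure of square power classes for
biquadratic extensions, \emph{Canad. J. Math.} \textbf{75} (2023);
arXiv:2105.13207.

\bibitem[CTP]{CTP} J.-L.~Colliot-Th\'el\`ene and R.~Parimala, Real
components of algebraic varieties and \'etale cohomology,
\emph{Invent. Math.} \textbf{101} (1990).

\bibitem[CTS]{CTS} J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc, La
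$R$-\'equivalence sur les tores, \emph{Ann. Sci. \'Ecole Norm. Sup.}
\textbf{10} (1977).

\bibitem[HMNST]{HMNST} L.~Heller, J.~Min\'a\v{c}, T.~T.~Nguyen,
A.~Schultz and N.~D.~T\^an, Galois module structure of some
elementary $p$-abelian extensions, \emph{Israel J. Math.}
\textbf{257} (2023).

\bibitem[H]{H} D.~G.~Higman, Indecomposable representations at
characteristic $p$, \emph{Duke Math. J.} \textbf{21} (1954).

\bibitem[I]{I} O.~Izhboldin, On $p$-torsion in $K^M_*$ for fields of
characteristic $p$, \emph{Adv. Soviet Math.} \textbf{4} (1991).

\bibitem[KMRT]{KMRT} M.-A.~Knus, A.~Merkurjev, M.~Rost and
J.-P.~Tignol, \emph{The book of involutions}, American Mathematical
Society, 1998.

\bibitem[LMSS]{LMSS} N.~Lemire, J.~Min\'a\v{c}, A.~Schultz and
J.~Swallow, Galois module structure of Galois cohomology for
embeddable cyclic extensions of degree $p^n$, \emph{J. London Math.
Soc.} \textbf{81} (2010); arXiv:0904.3719.

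\bibitem[LMS]{LMS} N.~Lemire, J.~Min\'a\v{c} and J.~Swallow, Galois
module structure of Galois cohomology and partial Euler--Poincar\'e
characteristics, \emph{J. Reine Angew. Math.} \textbf{613} (2007).

\bibitem[L]{L} H.~Lenzing, Homological transfer from finitely
presented to infinite modules, in \emph{Abelian group theory},
Lecture Notes in Math. 1006, Springer, 1983.

\bibitem[MSS]{MSS} J.~Min\'a\v{c}, A.~Schultz and J.~Swallow, Galois
module structure of $p$th-power classes of cyclic extensions of
degree $p^n$, \emph{Proc. London Math. Soc.} \textbf{92} (2006);
arXiv:math/0409532.

\bibitem[MSS2]{MSS2} J.~Min\'a\v{c}, A.~Schultz and J.~Swallow,
Galois module structure of the units modulo $p^m$ of cyclic
extensions of degree $p^n$, \emph{Manuscripta Math.} \textbf{171}
(2023); arXiv:2105.13216.

\bibitem[RS]{RS} G.~V.~Ravindra and V.~Srinivas, The
Noether--Lefschetz theorem for the divisor class group, \emph{J.
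Algebra} \textbf{322} (2009).

\bibitem[Sch]{Sch} C.~Scheiderer, \emph{Real and \'etale cohomology},
Lecture Notes in Math. 1588, Springer, 1994.

\bibitem[Se]{Se} J.-P.~Serre, Sur la topologie des vari\'et\'es
alg\'ebriques en caract\'eristique $p$, in \emph{Symposium
internacional de topolog\'{\i}a algebraica}, Mexico City, 1958.

\bibitem[V]{V} V.~Voevodsky, Motivic cohomology with
$\Z/2$-coefficients, \emph{Publ. Math. IH\'ES} \textbf{98} (2003).

\end{thebibliography}

\end{document}
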